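# SHARP THRESHOLDS FOR ENTANGLEMENT AND QUANTUM DISCORD DYNAMICS IN COMMON AND SEPARATE CLASSICAL ENVIRONMENTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n$ non-interacting qubits prepared in a GHZ state (a Bell state for $n=2$) and dephased, with coupling $\nu$, by an arbitrary stationary Markov noise with spectral gap $\lambda$ and amplitude $\Delta$. We prove that separate environments preserve negativity and discord better than a common one, at every time, whenever $\lambda\ge4\sqrt n\,\nu\Delta$. For reversible noise, the decay is strictly monotone if $\lambda\ge4\nu\Delta$ in separate environments, and if $\lambda\ge4n\nu\Delta$ in a common one. All three constants are optimal. We also show that, at fixed variance and gap, no Markov noise causes sudden death sooner than random telegraph noise.

*Keywords:* Entanglement, quantum discord, classical noise, spectral gap

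## 1. Introduction

Entanglement and quantum discord (QD) are degraded by the fluctuating fields that surround any physical qubit. When the qubits do not act back on these fields, the environment can be described by a classical stochastic process. Such noise may produce a monotone decay of the correlations, but also sudden death and revivals [1,2].

Benedetti, Buscemi, Bordone and Paris [1] solved the dynamics of a Bell pair under static noise and under random telegraph noise (RTN). For fast RTN they found a monotone decay, which is slower in separate environments than in a common one. For slow RTN and static noise they found revivals, and an advantage for the common environment.

Later work examined further solvable models. These include $1/f^\alpha$ noise [3], Gaussian noise [4,5], unbalanced RTN [6] and four qubits under RTN [7]. The onset of information backflow is known exactly for RTN [8], and has been studied for transverse noise [9]. For many qubits, the enhanced decay due to a common Gaussian bath is known as superdecoherence [10]. It saturates when the noise consists of discrete events occurring at a finite rate [11]. These studies rely on an explicit form of the dephasing factor or on model-specific computation. To our knowledge, no sharp criterion is available that says how fast a general non-Gaussian noise must be for the conclusions of Ref. [1] to hold.

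In this work we give such criteria for all stationary Markov noises, on any state space and for any number of qubits. The results hold at all times and involve no perturbative approximation. The main one, Theorem 3, identifies the optimal threshold above which separate environments are always preferable. It differs from the threshold for revivals by a factor $\sqrt n$, and the noise that determines it is not the symmetric RTN.

Our starting point is the stochastic Liouville equation of Anderson and Kubo [12]. We reduce it to a Riccati equation, a standard step in the perturbation theory of invariant subspaces, where half-gap conditions are familiar [13]. We then use a modified norm, in the spirit of hypocoercivity [14]. Two-state chains are known to be extremal for *real* exponential moments of reversible Markov chains [15]. That result does not control the oscillating averages needed here.

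Section 2 defines the model, Sec. 3 presents the thresholds and shows that they are optimal, and Sec. 4 concludes. The estimates behind the theorems are derived in Appendix A.

## 2. The Physical Model

As in Ref. [1], qubit $j$ evolves under

$$H_j(t)=\varepsilon\,\mathbb I+\nu\,c_j(t)\,\sigma_x,\qquad \nu>0,\quad \hbar=1. \tag{1}$$

In separate environments (label $de$) the $c_j$ are independent copies of a process $c(t)$. In a common environment (label $ce$) they all equal $c(t)$. The initial state of the $n\ge2$ qubits is

$$\big(|+\rangle^{\otimes n}+|-\rangle^{\otimes n}\big)/\sqrt2 ,$$

where $|\pm\rangle$ are the eigenstates of $\sigma_x$. For $n=2$ this is the Bell state $|\Phi^+\rangle$ used in Ref. [1].

### 2.1. Markov noise

We take $c(t)=c(X_t)$, where $c$ is a bounded, non-constant real function and $X_t$ is a stationary Markov process with law $\pi$. Let $L$ be the generator of its strongly continuous semigroup on $L^2(\pi)$. The inner product is antilinear in its first argument. The word "Markov" refers to $X_t$ and does not imply that the qubit dynamics is memoryless.

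Three numbers characterize the noise:

- The *amplitude* $\Delta$ is half the width of the range of $c$.
- The *standard deviation* of $c$ is $\Sigma\le\Delta$.
- The *gap* $\lambda$, assumed positive, is the largest constant such that $\mathrm{Re}\langle f,-Lf\rangle\ge\lambda\|f\|^2$ for all mean-zero $f$ in the domain of $L$.

The noise is *reversible* if $L$ is self-adjoint, that is, if detailed balance holds. The RTN that flips between $\pm1$ at rate $\gamma$ is reversible, with $\Delta=\Sigma=1$ and $\lambda=2\gamma$.

The dephasing factor is

$$D_u(t)=\mathbb E\Big[e^{iu\int_0^tc(t')dt'}\Big]=\big\langle 1,\,e^{t(L+iuc)}1\big\rangle ,\qquad u>0, \tag{2}$$

where the second equality is the Feynman–Kac formula.

### 2.2. Estimators of quantum correlations

Fix any bipartition of the qubits. The populations of the two branches of the state remain $1/2$, and their coherence is multiplied by a factor $\Lambda$. The negativity, normalized to one, is $|\Lambda|$. Hence

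$$\mathcal N_{de}(t)=|D_{2\nu}(t)|^n,\qquad \mathcal N_{ce}(t)=|D_{2n\nu}(t)| . \tag{3}$$

Each marginal has one bit of entropy, and a measurement in the $|\pm\rangle$ basis extracts one bit of classical correlation, which is the maximum possible. The nonzero eigenvalues of the state are $(1\pm\mathcal N)/2$. Therefore, as in Refs. [1,3], the QD is

$$\mathcal Q=\tfrac12\big[(1+\mathcal N)\log_2(1+\mathcal N)+(1-\mathcal N)\log_2(1-\mathcal N)\big]. \tag{4}$$

This function is strictly increasing, so every comparison of negativities below is also a comparison of discords. Following Ref. [1], we speak of sudden death when $\mathcal N$ vanishes at a finite time.

## 3. Results

### 3.1. Sudden death

Let $R_u(t)$ be the solution of

$$\ddot R+\lambda\dot R+u^2\Sigma^2R=0,\qquad R(0)=1,\quad\dot R(0)=0 . \tag{5}$$

This is the dephasing factor of the symmetric RTN with standard deviation $\Sigma$ and gap $\lambda$. Its first zero $t_*$ is infinite if $\lambda\ge2u\Sigma$. Otherwise

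$$t_*=\frac{\pi-\arctan(2\delta/\lambda)}{\delta},\qquad \delta=\sqrt{u^2\Sigma^2-\lambda^2/4}.$$

**Theorem 1.** *Every Markov noise satisfies $|D_u(t)|\ge R_u(t)$ for $0\le t<t_*$. In particular, there is no sudden death in separate environments if $\lambda\ge4\nu\Sigma$, and none in a common environment if $\lambda\ge4n\nu\Sigma$.*

RTN attains the bound, so neither condition can be weakened. As $\lambda\to0$ the bound reduces to the Mandelstam–Tamm inequality $|D_u(t)|\ge\cos(u\Sigma t)$ [16], which applies to static noise.

### 3.2. Monotone decay

The absence of zeros does not by itself exclude revivals. These are excluded by the next result.

**Theorem 2.** *If the noise is reversible and $\lambda\ge2u\Delta$, then $|D_u(t)|$ is positive and strictly decreasing. Thus negativity and QD decay strictly monotonically in separate environments if $\lambda\ge4\nu\Delta$, and in a common environment if $\lambda\ge4n\nu\Delta$.*

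Below either threshold RTN shows sudden death and revivals, so the constants are optimal.

Reversibility cannot be dropped. For a diffusion on a circle with drift $\omega_0$ and $c=\cos X$, the autocorrelation is $\frac12e^{-\lambda t}\cos\omega_0t$. To order $u^2$, the decay rate of $|D_u|$ is $u^2$ times the time integral of this function. That integral changes sign when $\omega_0\gg\lambda$, so revivals occur at arbitrarily weak coupling.

For separate environments, the same threshold holds for noise that does not commute with itself at different times.

**Proposition 1.** *Let two qubits be driven by independent copies of $H(t)=\nu\,\mathbf b(X_t)\cdot\boldsymbol\sigma$, where $X_t$ is reversible, $\mathbb E\,\mathbf b=0$ and $|\mathbf b|\le\Delta$. If $\lambda\ge4\nu\Delta$, then the trace distance between any two single-qubit states is non-increasing. So is the negativity of any two-qubit state with maximally mixed marginals.*

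### 3.3. Common and separate environments

**Theorem 3.** *Let $n\ge2$.*

*(a) For every Markov noise, reversible or not, such that*

$$\lambda\ge4\sqrt n\,\nu\Delta, \tag{6}$$

*one has $\mathcal N_{ce}(t)<\mathcal N_{de}(t)$ and $\mathcal Q_{ce}(t)<\mathcal Q_{de}(t)$ for all $t>0$.*

*(b) For any $\lambda,\nu,\Delta>0$ violating (6), there is a reversible two-state noise with gap $\lambda$ and amplitude $\Delta$ for which $\mathcal N_{ce}(t)/\mathcal N_{de}(t)\to\infty$ as $t\to\infty$.*

Part (a) is proved in Appendix A.4. For part (b), let $c$ jump from $0$ to $2\Delta$ at rate $p\lambda$, and back at rate $(1-p)\lambda$. In units of $\lambda$, the eigenvalues of $L+iuc$ solve

$$x^2+(1-i\omega)x-i\omega p=0,\qquad \omega=2u\Delta/\lambda .$$

As $p\to0$, one root tends to $-1+i\omega$. The other is $i\omega p/(1-i\omega)+O(p^2)$, and its weight in $D_u$ tends to one. Hence $|D_u|$ decays asymptotically at the rate $p\omega^2/(1+\omega^2)+O(p^2)$.

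Now set $\omega=4\nu\Delta/\lambda$. By Eq. (3), the two asymptotic decay rates are

$$\Gamma_{ce}=\frac{p\,n^2\omega^2}{1+n^2\omega^2}+O(p^2),\qquad \Gamma_{de}=\frac{p\,n\,\omega^2}{1+\omega^2}+O(p^2). \tag{7}$$

For small $p$ we get $\Gamma_{ce}<\Gamma_{de}$ whenever $n\omega^2>1$, which is the negation of (6). This proves (b).

In the window $4\sqrt n\,\nu\Delta\le\lambda<4n\nu\Delta$ the common environment may produce infinitely many revivals, as RTN does. By Theorem 3, none of them reaches the value obtained with separate environments. Revivals therefore do not imply an advantage for the common environment.

Two extensions are immediate:

- For a finite sum of independent noises, $D_u$ factorizes. The conclusions of Theorems 2 and 3(a) then hold if each component satisfies the hypothesis. This applies to collections of fluctuators such as those of Ref. [3].
- Theorems 1 and 3(a) hold under any finite sequence of instantaneous $\pi$ pulses that reverse $\sigma_x$ on all qubits at once (see the end of Appendix A.4).

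### 3.4. Random telegraph noise

The threshold (6) is optimal for the whole class, while a particular noise may keep the ordering at smaller gaps. For the model of Ref. [1] the crossover can be located exactly.

**Proposition 2.** *For a Bell pair under symmetric RTN, $\mathcal N_{ce}(t)\le\mathcal N_{de}(t)$ for all $t$ if and only if $\gamma\ge4\nu/\sqrt3$.*

*Proof.* Set $\gamma=1$ and $u=2\nu$. Theorem 3 covers $u\le1/\sqrt2$. For larger $u$, put $d=\sqrt{1-u^2}$ (possibly imaginary) and $\delta=\sqrt{4u^2-1}$. Equation (5) gives

$$e^t\mathcal N_{ce}=\Big|\cos\delta t+\frac{\sin\delta t}{\delta}\Big|,\qquad e^t\mathcal N_{de}=e^{-t}\Big(\cosh dt+\frac{\sinh dt}{d}\Big)^2 .$$

If $u>\sqrt3/2$, then $\mathrm{Re}\,d<1/2$ and the second expression tends to zero. The first equals one at all multiples of $\pi/\delta$, so the ordering fails.

If $1/\sqrt2\le u\le\sqrt3/2$, then $d\ge1/2$ and $1\le\delta\le\sqrt2$. The second expression increases with $d$, so it is at least $(3-e^{-t})^2/4$. For $t\ge1$ this exceeds $\sqrt2$, which bounds the first expression. For $t\le1$,

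$$e^t\mathcal N_{ce}\le\cos t+t\le1+t-\frac{t^2}2+\frac{t^4}{24}\le\Big(1+\frac t2-\frac{t^2}4\Big)^2\le\frac{(3-e^{-t})^2}4 .\qquad\square$$

## 4. Conclusions

The behavior observed in Ref. [1] for fast telegraph noise is shared by all Markov noises, above the following optimal thresholds.

| Property | Separate | Common |
|---|---|---|
| No sudden death | $\lambda\ge4\nu\Sigma$ | $\lambda\ge4n\nu\Sigma$ |
| Monotone decay (reversible noise) | $\lambda\ge4\nu\Delta$ | $\lambda\ge4n\nu\Delta$ |

Separate environments are better at all times when $\lambda\ge4\sqrt n\,\nu\Delta$. The thresholds in the table are set by symmetric RTN, whereas this last one is set by rare excursions of the field. For two qubits under RTN, the common environment can prevail only for $\gamma<4\nu/\sqrt3$, although it produces revivals for all $\gamma<4\nu$.

The comparison in Theorem 3 concerns GHZ states. It cannot hold for all states, since some, such as the singlet, are unaffected by common noise. An analogous comparison for non-commuting noise is not addressed here.

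## Appendix A. Derivation of the Bounds

### A.1. Equations of motion

We measure time in units of $1/\lambda$ and put $K=-L/\lambda$. Let $c_0$ be the midpoint of the range of $c$, let $V=u(c-c_0)/\lambda$, and let $\theta$ be any number with $|V|\le\theta$. Define

$$m=\langle1,V\rangle,\qquad g=V-m,\qquad\sigma=\|g\|=u\Sigma/\lambda,\qquad s^2=\theta^2-m^2\ge\sigma^2 .$$

Let $P$ be the projection onto the constants, let $Q=1-P$, and let $F=QgQ$, which is self-adjoint. Stationarity gives $K1=0$ and $PK=0$.

Adding a constant to $c$ changes $D_u$ only by a phase, so we work with $\psi(t)=e^{t(-K+ig)}1$. Since $g$ is bounded and $1$ lies in the domain of $K$, the function $\psi$ is continuously differentiable and $K\psi$ is continuous.

As long as $D=\langle1,\psi\rangle\neq0$, write $\psi=D(1+ih)$ with $h\perp1$, and set

$$y=\|h\|,\qquad\zeta=\langle g,h\rangle=r+i\beta,\qquad|\zeta|\le\sigma y .$$

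Projecting the equation for $\psi$ with $P$ and $Q$ gives

$$\dot D=-\zeta D,\qquad\dot h=-Kh+g+iFh+\zeta h,\qquad h(0)=0 . \tag{A.1}$$

Thus $r$ is the instantaneous decay rate of $|D|$. The gap condition yields

$$\tfrac12\tfrac{d}{dt}y^2\le r-(1-r)y^2 . \tag{A.2}$$

For real $\tau$ we have $(F+\tau)h=QVh+(\tau-m)h$. Also $\|QVh\|^2=\|Vh\|^2-|\zeta|^2\le\theta^2y^2-|\zeta|^2$. Hence

$$\|(F+\tau)h\|^2\le2\big(\theta^2y^2-|\zeta|^2\big)+2(\tau-m)^2y^2 . \tag{A.3}$$

### A.2. Proof of Theorem 1

Where $y>0$, Eq. (A.2) gives $\dot y\le\sigma(1+y^2)-y$. Where $y=0$ we have $\dot h=g$, so the same bound holds for the right derivative.

By Eq. (5), the function $Y=-\dot R_u/(\sigma R_u)$ solves $\dot Y=\sigma(1+Y^2)-Y$ with $Y(0)=0$ on $[0,t_*)$. The comparison principle gives $y\le Y$. Therefore $r\le\sigma Y=-\dot R_u/R_u$, and $|D|\ge R_u$.

This holds up to the first zero of $D$, and by continuity it excludes such a zero before $t_*$. Equation (3) gives the remaining statements. $\square$

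The comparison also works with $s$ in place of $\sigma$. If $s\le1/2$, it shows that $y$ never exceeds the smaller root $y_*$ of $s(1+y_*^2)=y_*$.

### A.3. Proof of Theorem 2

Take $\theta=1/2$. By Theorem 1, $D$ never vanishes. Since $K$ is self-adjoint, $E=\langle h,Kh\rangle\ge y^2$ is real and $\dot E=2\,\mathrm{Re}\langle Kh,\dot h\rangle$. Define

$$J=\tfrac12E-r,\qquad p=g-Kh,\qquad q=(1+iF)h .$$

Then $\dot h=p+q-(1-\zeta)h$ and $\langle p,h\rangle=\zeta-E$. It follows that

$$\dot J=-\mathrm{Re}\langle p,\dot h\rangle=-\|p\|^2-\mathrm{Re}\langle p,q\rangle+\mathrm{Re}\big[(1-\zeta)(\zeta-E)\big].$$

The first two terms sum to at most $\|q\|^2/4=(y^2+\|Fh\|^2)/4$. Substituting $E=2J+2r$ turns the last term into $|\zeta|^2-r-2(1-r)J$. Since $-r=J-E/2\le J-y^2/2$, we obtain

$$\dot J\le(2r-1)J+\tfrac14\big(\|Fh\|^2+4|\zeta|^2-y^2\big).$$

Equation (A.3) with $\tau=0$, together with $|\zeta|^2\le s^2y^2$, gives

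$$\|Fh\|^2+4|\zeta|^2\le2(\theta^2+m^2+s^2)y^2=4\theta^2y^2=y^2 .$$

So $\dot J\le(2r-1)J$. As $J(0)=0$, Grönwall's inequality gives $J\le0$, and hence $r\ge y^2/2$.

Finally, $h$ cannot vanish on an interval, because Eq. (A.1) would then force $g=0$. Thus $|D|$ is strictly decreasing. $\square$

### A.4. Proof of Theorem 3(a)

Take $u=2\nu$. By Eq. (6) we may choose $\theta=1/(2\sqrt n)$. Then $D$ never vanishes, $y\le y_*\le\sqrt2-1<1/2$, and $|r|<1$. Squaring $y_*+1/y_*=1/s$ shows that, whenever $y>0$,

$$y^{-2}\ge s^{-2}-9/4 . \tag{A.4}$$

**Step 1: a comparison functional.** For the common environment write $e^{t(-K+ing)}1=a+i\chi$, with $a$ constant and $\chi\perp1$. Then $\mathcal N_{ce}=|a|$ and $\mathcal N_{de}=|D|^n$, and

$$\dot a=-n\langle g,\chi\rangle,\qquad\dot\chi=-K\chi+nag+inF\chi .$$

Introduce the constants

$$\kappa=\frac{2n}{n+1},\qquad\mu=\frac{n(n-1)}{n+1},\qquad w=\frac{n+1}{n-1},\qquad\ell=\frac{2n+1}{n+1}.$$

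They satisfy

$$n-\kappa=n\kappa-n=\mu,\qquad w\mu=n,\qquad w\kappa(n-1)=2n,\qquad n\kappa-1=(n-1)\ell .$$

Set $\xi=\chi-\kappa ah$ and

$$W=e^{\mu y^2}\,|D|^{-2n}\,U,\qquad U=|a|^2+w\|\xi\|^2 . \tag{A.5}$$

We have $W(0)=1$ and $W\ge(\mathcal N_{ce}/\mathcal N_{de})^2$. It therefore suffices to show that $W(t)<1$ for $t>0$.

**Step 2: its derivative.** With $Z=(iF+\ell\zeta)h$, Eq. (A.1) gives

$$\dot a=-n\kappa\zeta a-n\langle g,\xi\rangle,$$

$$\dot\xi=-K\xi+inF\xi+\mu ag+\kappa(n-1)aZ+n\kappa\langle g,\xi\rangle h .$$

In $\dot U$ the two terms proportional to $\mathrm{Re}(\bar a\langle g,\xi\rangle)$ cancel, because $w\mu=n$. The operator $2|\xi\rangle\langle\xi|-\|\xi\|^2$ has norm $\|\xi\|^2$, which gives

$$2\,\mathrm{Re}\big(\langle g,\xi\rangle\langle\xi,h\rangle\big)\le(r+sy)\|\xi\|^2 .$$

Therefore

$$\tfrac12\dot U\le-n\kappa r|a|^2+2n\|Z\|\,|a|\,\|\xi\|-w\Big[1-\frac{n\kappa}2(r+sy)\Big]\|\xi\|^2 .$$

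By Eqs. (A.1) and (A.2), half the logarithmic derivative of $e^{\mu y^2}|D|^{-2n}$ is at most $n\kappa r-\mu(1-r)y^2$. Combining the two estimates,

$$\tfrac12e^{-\mu y^2}|D|^{2n}\,\dot W\le-\mu(1-r)y^2|a|^2+2n\|Z\|\,|a|\,\|\xi\|-wB\|\xi\|^2, \tag{A.6}$$

where

$$B=1+\mu(1-r)y^2-\tfrac32n\kappa r-\tfrac12n\kappa sy .$$

If $y=0$, then $Z=0$ and $B=1$, so $\dot W\le0$. If $y>0$, the quadratic form in (A.6) is negative definite provided that

$$\frac{\|Z\|^2}{y^2}<\frac{(1-r)B}{n}. \tag{A.7}$$

**Step 3: reduction to one variable.** Put $b=3n/(n+1)$ and $\eta=b+1/n$. Completing the square in $(1-r)y$ gives

$$\frac{(1-r)B}n\ge\frac1n-\eta r+br^2-\frac{n^2s^2}{4(n^2-1)} .$$

Next, $\|Z\|^2=\ell^2r^2y^2+\|(F+\ell\beta)h\|^2$. We apply (A.3) with $\tau=\ell\beta$ and use $2\theta^2+2m^2=1/n-2s^2$, which gives

$$\frac{\|Z\|^2}{y^2}\le\frac1n-2s^2-\frac{2(r^2+\beta^2)}{y^2}+4\ell|m\beta|+2\ell^2\beta^2+\ell^2r^2 .$$

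Note that $\ell^2-b=(n^2+n+1)/(n+1)^2<1$. In view of (A.4), inequality (A.7) follows from

$$\Big[4\ell|m\beta|-\Big(\frac2{s^2}-\frac92-2\ell^2\Big)\beta^2\Big]+\Big[\eta r-\Big(\frac2{s^2}-\frac{11}2\Big)r^2\Big]<s^2C_n,$$

where

$$C_n=2-\frac{n^2}{4(n^2-1)} .$$

Write $s^2=z\theta^2$ with $0<z\le1$, and set $\alpha_1=\ell^2/n$ and $\alpha_2=\frac92\theta^2+\frac12\alpha_1$. The values listed below show that $\alpha_2<2$ and $22\theta^2<8$, so both brackets are concave in $|\beta|$ and $r$ respectively. Maximizing them, we are left to prove

$$G(z)=\frac{\alpha_1(1-z)}{2-\alpha_2z}+\frac{\eta^2}{8-22\theta^2z}<C_n . \tag{A.8}$$

**Step 4: verification of (A.8).** For $0\le x\le z$ and $x<1$ one has $(1-z)/(1-x)\le1-z+x$. Taking $x=\alpha_2z/2$ bounds the first term of $G$ by an affine function of $z$. The second term is convex. The resulting bound is thus largest at $z=0$ or $z=1$, so that

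$$G\le\max(G_0,G_1),\qquad G_0=\frac{\alpha_1}2+\frac{\eta^2}8,\qquad G_1=\frac{\alpha_1\alpha_2}4+\frac{\eta^2}{8-22\theta^2}.$$

For $n\ge4$ we have $\alpha_1<4/n\le1$, and $\alpha_1=49/48$ for $n=3$. The required values are:

| | $\theta^2$ | $\alpha_1$ | $\alpha_2$ | $\eta$ | $G_0$ | $G_1$ | $C_n$ |
|---|---|---|---|---|---|---|---|
| $n=2$ | $1/8$ | $25/18$ | $181/144$ | $5/2$ | $<1.48$ | $<1.63$ | $5/3$ |
| $n\ge3$ | $\le1/12$ | $\le49/48$ | $\le85/96$ | $<3$ | $<1.64$ | $<1.69$ | $\ge55/32$ |

In both rows $\max(G_0,G_1)<C_n$. This proves (A.7), so $W$ is non-increasing.

Since $\dot h(0)=g\ne0$ and $a(0)=1$, both $y$ and $a$ are nonzero for small $t>0$, and there $\dot W<0$. Hence $W(t)<1$ for all $t>0$. $\square$

Under $\pi$ pulses, $V$ is multiplied by a piecewise constant sign. The functions $h$, $a$ and $\chi$ remain continuous. The estimates of Secs. A.2 and A.4 are pointwise in time and depend only on $\theta$, $\sigma$ and $|m|$, so they are unchanged.

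### A.5. Proof of Proposition 1

The Bloch vector obeys $\dot{\mathbf x}=\Omega(X_t)\mathbf x$, with $\Omega=(2\nu/\lambda)\,\mathbf b\times$. On $L^2(\pi;\mathbb R^3)$ this operator is antisymmetric, with $\|\Omega\|\le1/2$ and $P\Omega P=0$.

Write $\mathbb E[\mathbf x(t)\,|\,X_t]=a+\chi$, where $a=\mathbb E\,\mathbf x(t)$. For reversible noise,

$$\dot a=P\Omega\chi,\qquad\dot\chi=-K\chi+\Omega a+Q\Omega\chi,\qquad\chi(0)=0 .$$

Put $r=\langle\chi,\Omega a\rangle$, so that $\frac d{dt}|a|^2=-2r$. In analogy with Sec. A.3, define

$$E=\langle\chi,K\chi\rangle,\qquad J=\tfrac12E-r,\qquad p=\Omega a-K\chi,\qquad q=\chi+Q\Omega\chi .$$

Then $\dot\chi=p+q-\chi$, $\langle p,\chi\rangle=-J-E/2$ and $\|q\|^2=\|\chi\|^2+\|Q\Omega\chi\|^2$. Hence

$$\dot J=-\langle p,\dot\chi\rangle+\|P\Omega\chi\|^2\le\tfrac14\|q\|^2-J-\tfrac12E+\|P\Omega\chi\|^2\le-J-\tfrac14\|\chi\|^2+\|\Omega\chi\|^2\le-J .$$

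So $J\le0$ and $r\ge0$. The averaged Bloch map $M_t$ thus makes $|M_t\mathbf x|$ non-increasing for every $\mathbf x$, which is the statement on the trace distance.

It follows that $M_t=CM_{t'}$ with $\|C\|\le1$ whenever $t\ge t'$. The two-qubit correlation matrix $T(t)=M_tT(0)M_t^{\mathsf T}$ therefore has non-increasing trace norm. A state with maximally mixed marginals is locally equivalent to a Bell-diagonal one [17], and its negativity is $\max\{0,(\|T\|_1-1)/2\}$. This completes the proof. $\square$

## References

1. C. Benedetti, F. Buscemi, P. Bordone and M. G. A. Paris, *Int. J. Quantum Inf.* **10** (2012) 1241005, arXiv:1209.4201.
2. D. Zhou, A. Lang and R. Joynt, *Quantum Inf. Process.* **9** (2010) 727, arXiv:0912.3313.
3. C. Benedetti, F. Buscemi, P. Bordone and M. G. A. Paris, *Phys. Rev. A* **87** (2013) 052328, arXiv:1212.1484.
4. M. A. C. Rossi, C. Benedetti and M. G. A. Paris, arXiv:1408.3010.
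5. P. Szańkowski, M. Trippenbach, Ł. Cywiński and Y. B. Band, arXiv:1408.4254.
6. S. Daniotti, C. Benedetti and M. G. A. Paris, arXiv:1809.03208.
7. L. T. Kenfack, M. Tchoffo, M. N. Jipdi, G. C. Fuoukeng and L. C. Fai, arXiv:1707.02762.
8. C. Benedetti, M. G. A. Paris and S. Maniscalco, *Phys. Rev. A* **89** (2014) 012114.
9. M. A. C. Rossi and M. G. A. Paris, *J. Chem. Phys.* **144** (2016) 024113.
10. J. Kattemölle and J. van Wezel, arXiv:1912.04266.
11. Y. Zhou, X. Lei, X. Heng, Z. Wang and D. Ma, arXiv:2607.02962.
12. P. W. Anderson, *J. Phys. Soc. Jpn.* **9** (1954) 316; R. Kubo, *ibid.* **9** (1954) 935.
13. S. Albeverio, A. K. Motovilov and A. A. Shkalikov, arXiv:0808.2783.
14. C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. **202** (2009).
15. C. A. León and F. Perron, *Ann. Appl. Probab.* **14** (2004) 958.
16. L. Mandelstam and I. Tamm, *J. Phys. (USSR)* **9** (1945) 249.
17. R. Horodecki and M. Horodecki, *Phys. Rev. A* **54** (1996) 1838.
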